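\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Polyharmonic maps with infinite density]{Extrinsic Polyharmonic Maps with Infinite Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
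\subjclass[2020]{58E20, 35J48, 35B44}
\keywords{polyharmonic maps, monotonicity formula, Morrey estimate, neck, Nash--Moser theorem}

\begin{document}
\begin{abstract}
We prove that the scale invariant energy of stationary extrinsic $m$-polyharmonic maps on $n$-dimensional domains is locally bounded for every closed target if and only if $n\le n_m$. The number $n_m$ is explicit, with $n_3=30$ and $n_m=2m+4$ for large $m$. For $n>n_m$ we construct a strong limit of smooth polyharmonic maps whose scale invariant energy diverges logarithmically at one point. Hence no monotonicity formula can exist in these dimensions. The logarithmic rate is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^n$ and let $N\subset\R^K$ be a smooth closed submanifold, with nearest point projection $\Pi$. The extrinsic $m$-polyenergy of $u\in W^{m,2}(B,N)$ is
\[
\mathcal E(u)=\frac12\int_B|\nabla^mu|^2 .
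\]
The map $u$ is \emph{weakly polyharmonic} if it is critical for the variations $\Pi(u+s\zeta)$ with $\zeta\in C_c^\infty(B,\R^K)$. For smooth $u$ this means $\Delta^mu\perp T_uN$. It is \emph{stationary} if it is also critical for the variations $u\circ(\mathrm{id}+sY)$ with $Y\in C_c^\infty(B,\R^n)$. Smooth polyharmonic maps are stationary.

In the critical dimension $n=2m$, weak solutions are smooth by Gastel and Scheven \cite{GS}, and the blow-up of a sequence is described by the energy identity and the no neck theorem of Ai and Yin \cite{AY}. For $n>2m$, the basic quantity is the scale invariant energy
\[
\Theta(u,r)=r^{2m-n}\int_{B_r}|\nabla^mu|^2 .
\]
If $m=1$, it is monotone in $r$ \cite{Price}. Partial regularity \cite{Evans,Bethuel} and blow-up analysis \cite{Lin} are built on this fact. If $m=2$, it is monotone up to lower order terms \cite{CWY,Angelsberg}, which leads to a parallel theory \cite{Wang,Struwe,Scheven}. If $m=3$, Blatt \cite{Blatt} found a monotonicity formula for $6<n\le20$, and a further formula for the triharmonic operator is due to Luo, Wei and Zou \cite{LWZ}.

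For general $m$ and $n$, the regularity results of Angelsberg and Pumberger \cite{AP} and of Gastel \cite{Gastel} require, respectively, extra integrability, or minimality together with topological conditions on $N$. The introduction of \cite{AY} names the missing monotonicity formula as the obstacle above the critical dimension. Whatever its shape, such a formula should bound $\Theta$ at small scales. So the underlying questions are:
\begin{enumerate}
\item[(Q1)] Is $\sup_r\Theta(u,r)$ finite for stationary maps? Is it bounded in terms of $\mathcal E(u)$ and $N$, at least for smooth maps?
\item[(Q2)] If not, how fast can $\Theta(u,r)$ grow as $r\to0$?
\end{enumerate}
We answer both for all $m$ and $n$. Set
\begin{equation}\label{eq:Phi}
\Phi_{m,n}(\xi)=\sum_{j=0}^{m-1}\int_{2j}^{2j+n-2m}\frac{\xi\,ds}{s^2+\xi^2},\qquad
n_m=\sup\Big\{n>2m:\ \sup_{\xi>0}\Phi_{m,n}(\xi)\le\pi\Big\}.
\end{equation}
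We check in Appendix \ref{app} that $n_1=n_2=\infty$, that $2m+4\le n_m<\infty$ for $m\ge3$, that $n_3=30$, and that $n_m=2m+4$ for all large $m$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $m\ge3$ and $n>n_m$. There exist a smooth closed hypersurface $N\subset\R^K$, which is a radial graph over $S^{K-1}$, numbers $c_i\downarrow0$, and smooth $m$-polyharmonic maps $u_i:\bar B\to N$ with the following properties.
\begin{enumerate}
\item The $u_i$ converge strongly in $W^{m,2}(B)$, and locally smoothly on $\bar B\setminus\{0\}$, to a stationary polyharmonic map $u_\infty$.
\item For some constant $C$ and all $0<r\le1/4$,
\[
C^{-1}\log\frac1r\le\Theta(u_\infty,r)\le C\log\frac1r .
\]
The same bounds hold for $u_i$ when $c_i\le r\le1/4$.
\end{enumerate}
\end{thm}

Both the rate and the range of dimensions are optimal.

\begin{thm}\label{thm:upper}
Suppose that $m\ge1$, $n>2m$ and that $u\in W^{m,2}(B,N)$ is stationary. Then, for $0<r<1$,
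\[
\Theta(u,r)\le C(m,n)\Big(\mathcal E(u)+\|u\|_{L^\infty}^2\Big(1+\log\frac1r\Big)\Big).
\]
If $n\le n_m$, the logarithm can be omitted.
\end{thm}

For $m\le2$, and for $m=3$ in low dimensions, the bound without the logarithm is a consequence of the formulas cited above. Together, the two theorems give

\begin{cor}\label{cor}
For $n>2m$, the following are equivalent.
\begin{enumerate}
\item $n\le n_m$.
\item For every closed $N$ and every $E>0$, the numbers $\Theta(u,r)$ are uniformly bounded over all $r\in(0,1)$ and all smooth polyharmonic $u:B\to N$ with $\mathcal E(u)\le E$.
\item For every closed $N$, every stationary $u:B\to N$ has $\liminf_{r\to0}\Theta(u,r)<\infty$.
\end{enumerate}
\end{cor}

Thus for $n>n_m$ there is no monotonicity formula, with or without correction terms, that controls $\Theta$ for all targets. Moreover, no sequence of rescalings $u_\infty(r_i\,\cdot)$ with $r_i\to0$ is bounded in $W^{m,2}(B)$. So $u_\infty$ has an isolated singularity at which there is no tangent map in the usual sense. The target is produced by the proof. We make no claim about round spheres or about minimizers.

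The energy of $u_\infty$ sits in a neck. Write $\R^n=\R^{2m}_x\times\R^{n-2m}_y$. We shall have
\[
|\nabla^mu_\infty|^2\asymp(|x|+|y|^2)^{-2m}.
\]
On each slice of the critical dimension there is a core of radius $|y|^2$, surrounded by a neck $|y|^2<|x|<|y|$. Every dyadic annulus of the neck carries a definite amount of energy, and the neck gets longer as $y\to0$. This energy is supplied by a component of the map that rotates like $r^{\ii\xi}$. When $n>n_m$, such a rotation can contribute to the Pohozaev identity with the sign opposite to the usual one.

The order of the construction is borrowed from Tao's work on supercritical wave systems \cite{Tao}: one chooses the stress tensor, then the map by a theorem of Nash type \cite{Nash}, and finally the nonlinearity. Targets designed to carry a given harmonic map appear in \cite{White} and, recently, in \cite{JLY}. Two new ingredients are needed here. First, a map with infinite density cannot be self-similar. We therefore realize all our maps, and all their blow-up limits, as leaves of a single compact affine manifold $X$. Second, we solve the conservation law on $X$ by a \emph{positive} tensor, including along the limit leaves where the operator degenerates. The version of Nash's theorem that we use prescribes the jet of $U(p)\cdot U(p')$ along the diagonal. It is in the spirit of Gromov's treatment of free maps \cite{Gromov}.

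In Section \ref{sec:frame} we deduce Theorem \ref{thm:main} from two propositions, which are proved in Sections \ref{sec:nash} and \ref{sec:stress}. Theorem \ref{thm:upper} is proved in Section \ref{sec:poho}.

\section{A framework of the construction}\label{sec:frame}

Throughout, $d=n-2m$, and $\dd$ is the exterior derivative. Products of $1$-forms are symmetric products, $\omega\omega'=\frac12(\omega\otimes\omega'+\omega'\otimes\omega)$.

\subsection{The operator in cylinder coordinates}
With $t=\log r$, we have $(-\Delta)^m=e^{-2mt}P(\pt_t,\Delta_{S^{n-1}})$. Applying $-\Delta$ repeatedly to $r^z$ times a spherical harmonic of degree $\ell$, we see that $P$ acts on this mode as $P_\ell(\pt_t)$, where
\begin{equation}\label{eq:P}
P_\ell(z)=\prod_{j=0}^{m-1}(\ell+2j-z)(\ell+2j+d+z).
\end{equation}
If $d=0$, then $P$ is even in $\pt_t$, as observed in \cite{AY}. If $d>0$, we measure its odd part by the even function $D_\ell(\xi)=-\xi\im P_\ell(\ii\xi)$. Adding the arguments of the factors in \eqref{eq:P} gives, for $\xi>0$,
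\begin{equation}\label{eq:D}
D_\ell(\xi)=\xi\,|P_\ell(\ii\xi)|\sin\Phi^\ell(\xi),\qquad
\Phi^\ell(\xi)=\sum_{j=0}^{m-1}\int_{\ell+2j}^{\ell+2j+d}\frac{\xi\,ds}{s^2+\xi^2}.
\end{equation}
Note that $0<\Phi^\ell\le\Phi^0=\Phi_{m,n}$. Also, $\Phi_{m,n}$ increases with $n$ and tends to $0$ as $\xi\to\infty$. Hence:
\begin{itemize}
\item if $n\le n_m$, then $D_\ell(\xi)\ge0$ for all $\ell$ and $\xi$;
\item if $n>n_m$, then $D_0(\xi)<0$ for some $\xi>0$.
\end{itemize}
Until the end of Section \ref{sec:stress}, we assume $n>n_m$ and fix $\xi>0$ with $D_0(\xi)<0$. In particular, $m\ge3$ and $d\ge5$.

\subsection{The parameter space}
Fix a smooth even function $\vartheta$ with $\vartheta(s)=|s|$ for $|s|\ge2$ and $\vartheta''>0$ on $(-2,2)$. For a vector $v$ and a number $t$, not both zero, put $[v,t]=|t|\vartheta(|v|/|t|)$ if $t\ne0$, and $[v,0]=|v|$. This function is smooth, positive and homogeneous of degree one. It equals $|v|$ when $|v|\ge2|t|$, and
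\begin{equation}\label{eq:max}
\max\{|v|,\vartheta(0)|t|\}\le[v,t]\le\max\{|v|,2|t|\},\qquad 0\le v\cdot\nabla_v\log[v,t]\le1 .
\end{equation}
The last inequality is strict when $|v|<2|t|$.

We add three real parameters $a,b,c$ to the variables $(x,y)\in\R^{2m}\times\R^d$. Let
\begin{gather*}
w=(ax,y),\qquad \Omega=\{(x,y,a,b,c):\ (x,b)\ne0,\ (w,c)\ne0\}\subset\R^{n+3},\\
R=[w,c],\qquad\lambda=bR^2,\qquad\varrho=[x,\lambda],\qquad\square=\Delta_x+a^2\Delta_y .
\end{gather*}
For $\mu,\nu>0$, consider the linear maps
\[
\delta_{\mu,\nu}(x,y,a,b,c)=\Big(\mu x,\ \nu y,\ \frac\nu\mu a,\ \frac\mu{\nu^2}b,\ \nu c\Big).
\]
They multiply $R$ by $\nu$, and $\lambda$ and $\varrho$ by $\mu$. The operator $\varrho^{2m}\square^m$ commutes with them. A function or covariant tensor $\tau$ has \emph{weight} $k$ if $\delta_{\mu,\nu}^*\tau=\mu^k\tau$ for all $\mu,\nu$.

Choose a regular value $L>2$ of $|a|\varrho/R$, and set
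\[
\Lambda=e^{(2\pi/\xi)\mathbb Z},\quad\Gamma=\{\delta_{\mu,\nu}:\mu,\nu\in\Lambda\},\quad
\tX=\{|a|\varrho\le LR\}\subset\Omega,\quad X=\tX/\Gamma .
\]
Every orbit of $\{\delta_{\mu,\nu}\}$ in $\tX$ meets the compact set $\Sigma=\{\varrho=R=1,\ |a|\le L\}$ exactly once. Hence $X$ is a compact manifold with boundary. We always use the charts given by local inverses of $\tX\to X$, whose transition maps are linear. We identify objects on $X$ with $\Gamma$-invariant objects on $\tX$. Two examples are the function
\[
W=R^{\ii\xi}:X\to\mathbb C=\R^2
\]
and the Riemannian metric
\begin{equation}\label{eq:g}
g=\frac{|\dd x|^2}{\varrho^2}+\frac{|\dd y|^2+\dd c^2}{R^2}+\frac{\varrho^2}{R^2}\,\dd a^2+\frac{R^4}{\varrho^2}\,\dd b^2 .
\end{equation}

Our maps will be $U(x,y,1,1,c)$ for a suitable $U:X\to\R^K$. Their blow-ups at the origin lie in $\{b=0\}$, and their blow-ups along the plane $x=0$ lie in $\{a=0\}$. The neck is modelled on $\{a=b=0\}$.

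\subsection{Reduction to a linear equation}
For a smooth map $U:X\to\R^K$, define on $\tX$
\[
\alpha(U)=(-\square)^mU\cdot\dd U,\qquad\beta(U)=(-\square)^mU\cdot U .
\]
Here $\dd$ acts on all $n+3$ variables. Both expressions are additive under direct sums $U\oplus U'$.

\begin{defn}
A smooth map $U:X\to\R^K$ is \emph{good} if the vectors $\pt^\gamma U(p)$, $|\gamma|\le2m$, are linearly independent at each point $p$, and $U/|U|$ is an embedding.
\end{defn}

For a symmetric $2$-tensor $h$ on $\Omega$, with blocks $h_{xx},h_{xy},h_{yy},\dots$, let
\begin{gather*}
\Tr h=\tr h_{xx}+a^2\tr h_{yy},\qquad
\Div h=\sum_i\pt_{x_i}h(\pt_{x_i},\cdot)+a^2\sum_j\pt_{y_j}h(\pt_{y_j},\cdot),\\
\LL(h)=\tfrac12\dd\Tr h-m\Div h-m\,a\,(\tr h_{yy})\,\dd a .
\end{gather*}
In $\Div h$, the derivatives act on the coefficients. If $h$ has weight $2-2m$, then $\Tr h$ and $\LL(h)$ have weight $-2m$.

\begin{prop}\label{prop:nash}
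\begin{enumerate}
\item There are constants $C_0,\dots,C_m$ and a good map $U_0$ such that, in every chart, $U_0(p)\cdot U_0(p')-K_0(p,p')$ vanishes to order $2m+2$ on the diagonal, where
\[
K_0(p,p')=\sum_{j=0}^m(-1)^jC_j\,g_{(p+p')/2}(p'-p,p'-p)^j .
\]
\item Let $U_1$ be good, and let $h$ be a positive definite symmetric $2$-tensor of weight $2-2m$ on $\tX$. Then there is a good map $U$ with
\[
\alpha(U)=\alpha(U_1)+\LL(h),\qquad\beta(U)=\beta(U_1)+\Tr h .
\]
\end{enumerate}
\end{prop}

By (1), $\alpha(U_0)$ and $\beta(U_0)$ are the restrictions to $\tX$ of
\begin{equation}\label{eq:a0}
\alpha_0=(-\square_p)^m\dd_{p'}K_0\big|_{p'=p},\qquad\beta_0=(-\square_p)^mK_0\big|_{p'=p},
\end{equation}
which are defined on all of $\Omega$.

\begin{prop}\label{prop:stress}
There are a constant $M>0$ and a positive definite symmetric $2$-tensor $h$ of weight $2-2m$ on $\tX$ such that $\beta_0+M\beta(W)+\Tr h>0$ and
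\begin{equation}\label{eq:linear}
\alpha_0+M\alpha(W)+\LL(h)=f_a\,\dd a+f_b\,\dd b+f_c\,\dd c .
\end{equation}
Here $f_a$, $f_b$ and $f_c$ are smooth and vanish in neighbourhoods of $\{a=0\}$, $\{b=0\}$ and $\{c=0\}$ respectively.
\end{prop}

We now assume these two propositions. The map $U_1=U_0\oplus\sqrt M\,W$ is good, since a direct sum with a good map is good. Part (2) of Proposition \ref{prop:nash} gives a good map $U:X\to\R^K$ for which $\beta(U)>0$ and $\alpha(U)$ is the right-hand side of \eqref{eq:linear}.

\subsection{The target manifold}
Let $Z\subset X$ be the set where $a,b,c\in\Lambda\cup\{0\}$. This is well defined, because $\Gamma$ multiplies $a$, $b$ and $c$ by elements of $\Lambda$.

\begin{lem}\label{lem:target}
There is a smooth radial graph $N$ over $S^{K-1}$ such that $U(p)\in N$ and $\square^mU(p)\perp T_{U(p)}N$ for all $p\in Z$.
\end{lem}

\begin{proof}
The vector field $\mathbf n=(-\square)^mU/\beta(U)$ is $\Gamma$-invariant, and $\mathbf n\cdot U=1$. Let $s(t)=\xi^{-1}t\sin(\xi\log|t|)$ for $t\neq0$. Then $s=0$ and $s'=1$ on $\Lambda$, and $s(\kappa t)=\kappa s(t)$ for $\kappa\in\Lambda$. Put
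\[
\varphi=\frac{f_a\,s(a)+f_b\,s(b)+f_c\,s(c)}{\beta(U)} .
\]
Each term vanishes near the hyperplane on which its factor $s$ is singular, so $\varphi$ is smooth. It is $\Gamma$-invariant because $\alpha(U)/\beta(U)$ is. At the points of $Z$,
\begin{equation}\label{eq:phi}
\varphi=0,\qquad\dd\varphi=\alpha(U)/\beta(U)=\mathbf n\cdot\dd U .
\end{equation}

Since $U/|U|$ is an embedding, there is a smooth function $l$ on $S^{K-1}$ such that, at each point $U(p)/|U(p)|$,
\[
l=\varphi-\log|U|,\qquad\dd l(\eta)=|U|\,\mathbf n\cdot\eta\quad\text{for all }\eta\perp\operatorname{span}\{U,\dd U(T_pX)\}.
\]
Indeed, one extends the data slightly across $\pt X$, and uses a tubular neighbourhood and a cutoff. Let $F(z)=|z|e^{l(z/|z|)}$ and $N=\{F=1\}$. Then $\log F(U)=\varphi$, so $U(Z)\subset N$. For $p\in Z$, the vectors $\nabla F(U(p))$ and $\mathbf n(p)$ have the same inner product with $U(p)$ by homogeneity, with the image of $\dd U$ by \eqref{eq:phi}, and with the remaining directions by the choice of $l$. Hence they are equal.
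\end{proof}

\subsection{The energy of the neck}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c_i\downarrow0$ be the elements of $\Lambda\cap(0,1/4]$, and let $c_\infty=0$. For $|(x,y)|\le1$, define
\[
u_i(x,y)=U(x,y,1,1,c_i),
\]
omitting the origin when $i=\infty$. At these points, \eqref{eq:max} gives $R\le1$ and $\varrho\le2R$. So they lie in $\tX$ and project to $Z$. As $\square=\Delta$ for $a=1$, Lemma \ref{lem:target} shows that $u_i$ is a smooth polyharmonic map into $N$. Also, $u_i\to u_\infty$ locally smoothly away from the origin.

For $|\gamma|+|\gamma'|=k$, the function $\varrho^k\pt_x^\gamma(a\pt_y)^{\gamma'}U$ is $\Gamma$-invariant, hence bounded. The function $\varrho^m\pt_{x_1}^mU$ never vanishes, since $U$ is good, and so its norm has a positive lower bound. Therefore, uniformly in $i$,
\begin{equation}\label{eq:size}
|\nabla^ku_i|\le C_k\varrho^{-k},\qquad|\nabla^mu_i|\ge C^{-1}\varrho^{-m},\qquad\varrho\asymp|x|+|y|^2+c_i^2 .
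\end{equation}
For $r\le1/4$, it follows that
\[
\int_{B_r}|\nabla^mu_i|^2\le C\int_{B_r}\frac{dx\,dy}{(|x|+|y|^2)^{2m}}\le C\int_{|y|<r}\log\frac r{|y|^2}\,dy\le Cr^d\log\frac1r .
\]
If $c_i\le r$, then $\varrho\le C|x|$ on $\{|y|<r/2,\ r^2<|x|<r/2\}$. Integrating $|x|^{-2m}$ over this set gives the lower bound. This proves (2).

By \eqref{eq:size} and dominated convergence, $u_i\to u_\infty$ in $W^{m,2}(B)$. The first variation under $u\circ(\mathrm{id}+sY)$ is a continuous quadratic form on $W^{m,2}$, so it vanishes at $u_\infty$. The first variation under $\Pi(u+s\zeta)$ is $\int\nabla^mu\cdot\nabla^m(D\Pi(u)\zeta)$. For $u=u_i$, its integrand is bounded by $C(|x|+|y|^2)^{-2m}$, so it also passes to the limit. This proves (1).
\end{proof}

\section{A Nash type theorem for higher order jets}\label{sec:nash}

In this section we prove Proposition \ref{prop:nash}. Only Taylor coefficients at points of $X$ will be used, so near $\pt X$ we may extend all objects locally in any way.

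For $U:X\to\R^K$ and $0\le j\le m$, define a section of $\mathrm{Sym}^{2j}T^*X$ by
\[
S_j(U)_p(v)=(-1)^j\frac{d^{2j}}{dt^{2j}}\Big|_{t=0}U(p-tv/2)\cdot U(p+tv/2),
\]
and put $S(U)=(S_0(U),\dots,S_m(U))$. For any such tuple of sections $S$, set
\[
K_S(p,p')=\sum_{j=0}^m\frac{(-1)^j}{(2j)!}\,(S_j)_{(p+p')/2}(p'-p).
\]
The kernel $U(p)\cdot U(p')$ is symmetric, so it agrees with $K_{S(U)}$ up to an error of order $2m+2$ on the diagonal. Consequently,
\begin{equation}\label{eq:AB}
\alpha(U)=\mathcal A(S(U)),\qquad\beta(U)=\mathcal B(S(U)),
\end{equation}
where $\mathcal A(S)$ and $\mathcal B(S)$ are the linear differential operators obtained by putting $K_S$ in place of $K_0$ in \eqref{eq:a0}.

Let $\mathcal C_j$ be the set of tuples $(S_0(U),\dots,S_j(U))$, where $U$ ranges over the good maps into all Euclidean spaces. It is not empty: the monomials of degree at most $2m$ in the components of an embedding of $X$, including the constant $1$, form a good map.

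\begin{lem}\label{lem:open}
Each $\mathcal C_j$ is open in the $C^\infty$ topology.
\end{lem}

\begin{proof}
It suffices to treat $j=m$. We use the Nash--Moser theorem in the form of \cite[Part III, Theorem 1.1.3]{Hamilton}: a smooth tame map between open subsets of tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Spaces of smooth sections over a compact manifold with boundary are tame, and nonlinear differential operators between them are smooth tame maps \cite[Part II]{Hamilton}.

The good maps form an open subset of $C^\infty(X,\R^K)$. Given a good $U$ and a tuple $\dot S$, let $V(p)$ be the solution of least norm of
\[
V(p)\cdot\pt^\gamma U(p)=\tfrac12\,\pt_{p'}^\gamma K_{\dot S}(p,p')\big|_{p'=p},\qquad|\gamma|\le2m .
\]
This system is solvable by the independence of the $\pt^\gamma U(p)$, and its solution set does not depend on the chart. Thus $V$ is a linear differential operator in $\dot S$, whose coefficients are smooth functions of the $2m$-jet of $U$. Since $K_{\dot S}$ is symmetric,
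\[
V(p)\cdot U(p')+U(p)\cdot V(p')=K_{\dot S}(p,p')+O(|p-p'|^{2m+1}).
\]
This says that $DS(U)V=\dot S$, so $V$ is the required right inverse.
\end{proof}

Call a section of $\mathrm{Sym}^{2j}T^*X$ \emph{elementary} if it is a finite sum $\sum_i\phi_i^2(\dd\psi_i)^{2j}$, where $\phi_i$ is smooth with compact support in a chart, and $\psi_i$ is a linear function in that chart with $\nabla_x\psi_i\ne0$.

\begin{lem}\label{lem:elem}
\begin{enumerate}
\item A smooth section with values in the interior of the convex cone generated by the $2j$-th powers of covectors is elementary.
\item If $S\in\mathcal C_j$ and $\sigma$ is elementary, then $S+(0,\dots,0,\sigma)\in\mathcal C_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The covectors with nonzero $x$-part are dense. So their powers span $\mathrm{Sym}^{2j}$ and generate a convex cone with the same interior. Subtract from the value $\sigma_p$ a small positive combination of a spanning family of such powers. The result is still in this cone. Hence $\sigma_p$ is a combination, with strictly positive coefficients, of a finite spanning family. Near $p$, the section is a combination of the same family with smooth positive coefficients. A partition of unity of the form $\sum\chi^2=1$ finishes the proof.

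(2) Let $V_k=k^{-j}\bigoplus_i\phi_ie^{\ii k\psi_i}$. In a chart, the $i$-th summand has the kernel
\[
k^{-2j}\phi_i(p-v/2)\,\phi_i(p+v/2)\cos k\psi_i(v).
\]
Hence $S^k=(S_0(V_k),\dots,S_j(V_k))$ converges in $C^\infty$ to $S'=(0,\dots,0,\sigma)$ as $k\to\infty$. By Lemma \ref{lem:open}, for large $k$ the tuple $S+S'-S^k$ is realized by a good map $U$. Then $U\oplus V_k$ realizes $S+S'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nash}]
(1) At each point, $g^j$ is a positive multiple of the average of the $2j$-th powers of the unit covectors. So it lies in the interior of the cone in Lemma \ref{lem:elem}. Suppose that a good map $U$ has $S_i(U)=C_i'g^i$ for all $i<j$. For large $C_j'$, the section $C_j'g^j-S_j(U)$ is elementary. Lemma \ref{lem:elem}(2) then gives a good map with $S_i=C_i'g^i$ for all $i\le j$. Induction on $j$ proves (1), with $C_j=C_j'/(2j)!$.

(2) For a linear function $\psi$, write $q_\psi=|\nabla_x\psi|^2+a^2|\nabla_y\psi|^2$. Apply Lemma \ref{lem:elem}(1) to the metric $\varrho^{2m-2}h$ on $X$. Since $q_{\psi_i}>0$, we can absorb a positive factor into each $\phi_i$ and obtain
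\[
h=\sum_ih_i,\qquad h_i=\phi_i^2\,q_{\psi_i}^{m-1}\,\dd\psi_i^2 .
\]
This formula is read in the chart of $\psi_i$, and $h_i$ is extended to $\tX$ with the same law of transformation under $\Gamma$ as $h$. Let $S'=(0,\dots,0,\sum_i\phi_i^2(\dd\psi_i)^{2m})$. By Lemma \ref{lem:elem}(2), there is a good map $U$ with $S(U)=S(U_1)+S'$. In view of \eqref{eq:AB}, it remains to show that $\mathcal A(S')=\LL(h)$ and $\mathcal B(S')=\Tr h$.

We may consider a single summand and drop the index $i$. The two quantities are the limits of $\alpha(V_k)$ and $\beta(V_k)$, where $V_k=k^{-m}\phi e^{\ii k\psi}$. Let $D=\nabla_x\psi\cdot\nabla_x+a^2\nabla_y\psi\cdot\nabla_y$ and $q=q_\psi$. Since $\square$ does not differentiate $a$,
\begin{align*}
(-\square)^mV_k&=k^{-m}e^{\ii k\psi}(k^2q-2\ii kD-\square)^m\phi\\
&=k^me^{\ii k\psi}\big(q^m\phi-2m\ii k^{-1}q^{m-1}D\phi+O(k^{-2})\big).
\end{align*}
Multiply by $\bar V_k$ and by $\dd\bar V_k=k^{-m}e^{-\ii k\psi}(\dd\phi-\ii k\phi\,\dd\psi)$, and take real parts. We get
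\[
\beta(V_k)\to q^m\phi^2,\qquad\alpha(V_k)\to\tfrac12q^m\,\dd(\phi^2)-mq^{m-1}D(\phi^2)\,\dd\psi .
\]
On the other hand, $\Tr h=q^m\phi^2$, $\Div h=q^{m-1}D(\phi^2)\,\dd\psi$, and
\[
\tfrac12\phi^2\,\dd(q^m)=m\,a\,(\tr h_{yy})\,\dd a .
\]
So the two limits are $\Tr h$ and $\LL(h)$.
\end{proof}

\section{The stress tensor argument}\label{sec:stress}

In this section we prove Proposition \ref{prop:stress}. A tensor is \emph{horizontal} if it involves only $\dd x$ and $\dd y$. The horizontal part of a $1$-form $\omega$ is denoted by $\omega^\top$. The open sets
\[
\Omega_b=\{|x|>2|\lambda|\},\qquad\Omega_c=\{|w|>4|c|\}
\]
contain $\{b=0\}$ and $\{c=0\}$ respectively.

\begin{defn}
A smooth tensor on $\Omega$ is \emph{admissible} if
\begin{enumerate}
\item it is invariant under $O(2m)\times O(d)$ and under the sign changes of $a$, $b$ and $c$;
\item its coefficients have zero $b$-derivative on $\Omega_b$ and zero $c$-derivative on $\Omega_c$;
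\item its weight is $-2m$ if it is a $1$-form, and $2-2m$ if it is a symmetric $2$-tensor.
\end{enumerate}
\end{defn}

The functions $R$ and $\varrho$ satisfy (1) and (2). The operator $\LL$ preserves admissibility. We use without comment that a smooth rotation invariant $1$-form in a variable $v$, depending on parameters, equals $f\,v\cdot\dd v$ with $f$ smooth and radial.

We first solve the horizontal part of \eqref{eq:linear} with a horizontal tensor. The remaining components are treated at the end.

\subsection{Errors that vanish at $a=0$}
For $v\in\R^k$ with $k\ge2$, put
\[
Q_v=\frac{|v|^2|\dd v|^2-(v\cdot\dd v)^2}{1-k}.
\]
For every radial function $f$, direct computation gives
\begin{equation}\label{eq:hoop}
\dv(fQ_v)=f\,v\cdot\dd v,\qquad\tr Q_v=-|v|^2 .
\end{equation}
If $T$ is horizontal and $\Tr T$ is divisible by $a^2$, define the smooth tensor
\[
\mathcal H(T)=\frac1{2m}\Big(T-\frac{\Tr T}d\big(|\dd x|^2+a^{-2}|\dd y|^2\big)\Big).
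\]
Then
\begin{equation}\label{eq:HT}
\Tr\mathcal H(T)=-\frac{\Tr T}d,\qquad\LL(\mathcal H(T))^\top=-\frac12\Div T .
\end{equation}

\begin{lem}\label{lem:hoop}
Let $\omega$ be an admissible horizontal $1$-form whose coefficients vanish on $\{a=0\}$. There is an admissible horizontal $h$ with $\LL(h)^\top+\omega=0$, such that $h_{xx}=h_{xy}=0$ on $\{a=0\}$.
\end{lem}

\begin{proof}
The coefficients of $\omega$ are even in $a$. Hence $\omega=a^2(f_1\,x\cdot\dd x+f_2\,y\cdot\dd y)$ with smooth functions $f_1,f_2$ that are radial in $x$ and in $y$. Let $T=2a^2f_1Q_x+2f_2Q_y$. By \eqref{eq:hoop}, $\Div T=2\omega$ and $\Tr T=-2a^2(f_1|x|^2+f_2|y|^2)$. Take $h=\mathcal H(T)$.
\end{proof}

\subsection{The core and the neck}
On $\{a=0\}$, the function $R$ does not depend on $x$. For horizontal $h$, we have there
\begin{equation}\label{eq:La0}
\LL(h)^\top=\big(\tfrac12\dd_x\tr h_{xx}-m\dv_xh_{xx}\big)+\big(\tfrac12\dd_y\tr h_{xx}-m\dv_xh_{xy}\big).
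\end{equation}
The first bracket is the $\dd x$-part and the second is the $\dd y$-part.

\begin{lem}\label{lem:h0}
The form $\alpha_0$ is admissible, and $\beta_0$ has weight $-2m$. The $\dd b$-coefficient of $\alpha_0$ vanishes on $\Omega_b$, and its $\dd c$-coefficient vanishes on $\Omega_c$. There is an admissible horizontal $h^0$ with $\LL(h^0)^\top+\alpha_0^\top=0$.
\end{lem}

\begin{proof}
The first sentence follows from \eqref{eq:a0} and the symmetries of $g$. Write $K_0=k(z,v)$, where $z=(p+p')/2$ and $v=p'-p$. Then $\pt_p=\frac12\pt_z-\pt_v$ and $\pt_{p'}=\frac12\pt_z+\pt_v$. By \eqref{eq:g}, $k$ is even in each of $v_y$, $v_b$ and $v_c$. The operator $\square_p$ contains no derivatives in $b$ or $c$. So the $\dd b$- and $\dd c$-coefficients of $\alpha_0$ are $\frac12\pt_b\beta_0$ and $\frac12\pt_c\beta_0$. They vanish on $\Omega_b$ and $\Omega_c$ respectively. On $\{a=0\}$ there are no $y$-derivatives in $\square_p$ either, so the $\dd y$-part of $\alpha_0$ there is $\frac12\dd_y\beta_0$.

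On $\{a=0\}$, the function $\beta_0$ and the $\dd x$-part of $\alpha_0$ are computed from the kernel
\[
\sum_j(-1)^jC_j\,\frac{|x'-x|^{2j}}{[(x+x')/2,\lambda]^{2j}}
\]
by differentiating only in $x$ and $x'$. Thus they have the form $\bar\beta(x,\lambda)$ and $f(x,\lambda)\,x\cdot\dd x$. The functions $\bar\beta$ and $f$ are smooth for $(x,\lambda)\ne0$, radial in $x$, even in $\lambda$, and homogeneous of degrees $-2m$ and $-2m-2$.

For $|x|>2|\lambda|$, the kernel near the diagonal is a function of $|x-x'|^2/|x+x'|^2$. So $\bar\beta$ does not depend on $\lambda$ there. In cylinder coordinates $x=e^t\theta$, $x'=e^{t'}\theta'$, this ratio is a function of $\theta\cdot\theta'$ and $t-t'$ that is even in $t-t'$. In dimension $2m$, the polynomial $P$ is even in $\pt_t$. Hence $P\,\pt_{t'}$ applied to the kernel is odd in $t-t'$, and vanishes on the diagonal. This proves that
\[
f(x,\lambda)=0\quad\text{for }|x|>2|\lambda| .
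\]

For $\lambda\ne0$, define
\[
\tau(x,\lambda)=\frac2{2m-1}\int_0^1t^{2m+1}f(tx,\lambda)\,dt .
\]
When $|x|>2|\lambda|$, the integral may be extended to $(0,\infty)$. By homogeneity, it is then a constant times $|x|^{-2m-2}$, and the constant does not depend on $\lambda$. So $\tau$ extends smoothly to all $(x,\lambda)\ne0$. The tensor $T=\tau\big(2m(x\cdot\dd x)^2-|x|^2|\dd x|^2\big)$ is trace free, and at fixed $\lambda$,
\[
\dv_xT=(2m-1)\big(x\cdot\nabla_x\tau+(2m+2)\tau\big)\,x\cdot\dd x=2f\,x\cdot\dd x .
\]
Now substitute $\lambda=bR^2$ on all of $\Omega$, and let $h=\frac1{2m}(T-\bar\beta\,|\dd x|^2)$. This tensor is admissible. By \eqref{eq:La0}, $\LL(h)^\top+\alpha_0^\top$ vanishes on $\{a=0\}$. Lemma \ref{lem:hoop} removes the remaining error.
\end{proof}

\begin{lem}\label{lem:h1}
There is an admissible horizontal $h^1$ with $\LL(h^1)^\top=0$ that is positive definite on horizontal vectors at every point of $\{a=0\}$.
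\end{lem}

\begin{proof}
Start with the admissible tensor
\[
h=\varrho^{-2m}\big(|\dd x|^2-2(x\cdot\dd x)\,\dd_y\log R^2\big).
\]
Since $h_{xx}=\varrho^{-2m}I$, the first bracket in \eqref{eq:La0} is zero. The second equals
\[
m\big(\lambda\pt_\lambda\varrho^{-2m}+\dv_x(x\varrho^{-2m})\big)\,\dd_y\log R^2 .
\]
It is zero by Euler's identity, because $\varrho^{-2m}$ is homogeneous of degree $-2m$ in $(x,\lambda)$. By Lemma \ref{lem:hoop}, we can correct $h$ to an admissible solution $h'$ of $\LL(h')^\top=0$ with $h'_{xx}=\varrho^{-2m}I$ on $\{a=0\}$.

To make the $yy$-block positive, let $F=\varrho^{2-2m}R^{-2}$ and write $\dd_xF=F_1\,x\cdot\dd x$. Put
\[
T=-a^2F|\dd x|^2+a^2F_1Q_x .
\]
Then $\Div T=0$ and $\Tr T=-a^2\dv_x(xF)$. So $h''=\mathcal H(T)$ is admissible and $\LL(h'')^\top=0$. On $\{a=0\}$, we have by \eqref{eq:max}
\[
h''=\frac{\dv_x(xF)}{2md}\,|\dd y|^2,\qquad\dv_x(xF)=F\big(2m-(2m-2)\,x\cdot\nabla_x\log\varrho\big)\ge2F .
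\]
Since $\Sigma\cap\{a=0\}$ is compact, $h^1=h'+Ch''$ has the required properties for large $C$.
\end{proof}

\subsection{The rotating component}
The next lemma is the one place where the sign of $D_0(\xi)$ is used.

\begin{lem}\label{lem:motor}
The form $\alpha(W)$ is admissible. It has no $\dd b$-part, and its $\dd c$-coefficient vanishes on $\Omega_c$. There is an admissible horizontal $h^2$ with $\LL(h^2)^\top+\alpha(W)^\top=0$ and the following properties. Where $a\ne0$, it is positive definite on horizontal vectors, and $\Tr h^2+\beta(W)>0$. Where $a=0$, both $h^2$ and $\beta(W)$ vanish.
\end{lem}

\begin{proof}
The function $W=[w,c]^{\ii\xi}$ depends only on $(w,c)$, and $\square=a^2\Delta_w$ on such functions. The dilations multiply $W$ by constants of modulus one. This gives the assertions on $\alpha(W)$.

We now work in $\R^n_w$, with $c$ as a parameter and $r=|w|$. Write
\[
\re\big((-\Delta_w)^mW\,\dd_w\bar W\big)=f\,w\cdot\dd w .
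\]
For $r\ge2|c|$, we have
\begin{equation}\label{eq:sign}
f=\re\big(-\ii\xi P_0(\ii\xi)\big)\,r^{-2m-2}=-D_0(\xi)\,r^{-2m-2}>0 .
\end{equation}
Let $p=C[w,2c]^{-2m}$, with $C$ to be chosen, and put
\[
T=-p\,|\dd w|^2+(2f+p_r/r)\,Q_w,\qquad e=-\frac{\tr T}d,\qquad H=\frac{T+e\,|\dd w|^2}{2m}.
\]
By \eqref{eq:hoop}, we have $\dv T=2f\,w\cdot\dd w$ and $e=\frac1d(np+rp_r+2r^2f)$. Moreover $\tr H=e$, so
\begin{equation}\label{eq:H}
\tfrac12\dd_w\tr H-m\dv H=-f\,w\cdot\dd w .
\end{equation}
The radial eigenvalue $H_1$ and the tangential eigenvalue $H_2$ of $H$ are
\[
H_1=\frac{e-p}{2m}=\frac{2mp+rp_r+2r^2f}{2md},\qquad H_2=\frac{(2m-1)H_1+p}{n-1}.
\]
By \eqref{eq:max}, $2mp+rp_r\ge0$, with strict inequality for $r<4|c|$. Together with \eqref{eq:sign}, homogeneity and compactness, this shows that $H_1>0$ everywhere once $C$ is large. Then $H$ is positive definite and $e>p$. Increasing $C$, we also get $e+\re((-\Delta_w)^mW\,\bar W)>0$.

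Define $h^2$ to be $a^{2m-2}$ times the horizontal tensor obtained from $H$ by substituting $w=(ax,y)$ and $\dd w=(a\,\dd x,\dd y)$. It is admissible, and $\Tr h^2=a^{2m}e$. Under this substitution, \eqref{eq:H} multiplied by $a^{2m}$ becomes $\LL(h^2)^\top=-\alpha(W)^\top$. Finally, $\beta(W)=a^{2m}\re((-\Delta_w)^mW\,\bar W)$.
\end{proof}

\subsection{The transversal components}
\begin{lem}\label{lem:div}
Let $f\,\dd a$ be admissible. On $O=\{(y,c)\ne0\}\subset\Omega$, there is a smooth function $\bar f$ such that $\bar f\,\dd a$ has weight $-2m$ and $\dv_x(x\bar f)=f$.
\end{lem}

\begin{proof}
The function $f$ is odd in $a$ and even in $b$, and $f\circ\delta_{t,1}=t^{1-2m}f$. Define
\[
\bar f=\int_0^1t^{2m-1}f(tx,y,a,b,c)\,dt=\int_0^1f(x,y,ta,b/t,c)\,dt .
\]
It has the right weight. Where $b\ne0$, it is smooth and solves the equation. We only need to check smoothness near a point of $O$ with $b=0$. There $x\ne0$.

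Let $f_0=f|_{b=0}$. By admissibility, there is $\eps>0$ such that $f(x,y,ta,b',c)=f_0(x,y,ta,c)$ for all nearby $(x,y,a,c)$, all $t\in[0,1]$ and all $|b'|\le\eps$. For $|b|<\eps$, we substitute $t=|b|s$ and use the parity of $f$ to get
\[
\bar f=\int_0^1f_0(x,y,ta,c)\,dt+b\int_0^{1/\eps}\Big(s^{2m-1}f(sx,y,ab,1,c)-f_0(x,y,sab,c)\Big)\,ds .
\]
Both terms are smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stress}]
Choose $M_1$ so large that, on $\Sigma\cap\{a=0\}$, the tensor $h^0+M_1h^1$ is positive definite on horizontal vectors and $\beta_0+\Tr(h^0+M_1h^1)>0$. These inequalities persist on $\Sigma$ for small $|a|$. By Lemma \ref{lem:motor} and compactness, there is $M>0$ such that
\[
\hat h=h^0+M_1h^1+Mh^2
\]
is positive definite on horizontal vectors, and $\beta_0+M\beta(W)+\Tr\hat h>0$, on all of $\Sigma$. By scaling, the same holds on $\tX$.

By Lemmas \ref{lem:h0}--\ref{lem:motor},
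\[
\alpha_0+M\alpha(W)+\LL(\hat h)=f\,\dd a+f_b\,\dd b+f_c\,\dd c ,
\]
and this form is admissible. The $\dd b$- and $\dd c$-coefficients of $\LL(\hat h)$ are $\frac12\pt_b\Tr\hat h$ and $\frac12\pt_c\Tr\hat h$. Hence $f_b=0$ on $\Omega_b$ and $f_c=0$ on $\Omega_c$.

Let $\chi$ be a smooth function of $a\varrho/R$ that equals $1$ near $0$ and is supported in $|a|\varrho\le R/2$. Its support lies in $O$, because $(y,c)=0$ implies $R=|ax|\le|a|\varrho$. With $\bar f$ from Lemma \ref{lem:div}, set
\[
h=\hat h+\frac2m\,\chi\bar f\,(x\cdot\dd x)\,\dd a+C\varrho^{2-2m}\Big(\frac{\varrho^2}{R^2}\,\dd a^2+\frac{R^4}{\varrho^2}\,\dd b^2+\frac{\dd c^2}{R^2}\Big).
\]
This tensor has weight $2-2m$. For large $C$ it is positive definite on $\tX$. We have $\Tr h=\Tr\hat h$ and $\LL(h)=\LL(\hat h)-\dv_x(\chi\bar fx)\,\dd a$. So \eqref{eq:linear} holds with $f_a=f-\dv_x(\chi\bar fx)$, which vanishes near $\{a=0\}$.
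\end{proof}

\section{The Pohozaev argument}\label{sec:poho}

In this section we prove Theorem \ref{thm:upper}. Now $n>2m$ is arbitrary. We use only the domain variations and the boundedness of $u$. The constants depend only on $m$ and $n$.

\subsection{The identity}
Regard $u$ as a function on $(-\infty,0)\times S^{n-1}$. Let $A=(-\Delta_{S^{n-1}})^{1/2}$, and let $\|\cdot\|$ be the norm of $L^2(S^{n-1})$. Write $P=\sum a_{p,q}\pt_t^pA^{2q}$. We have
\[
P=\prod_{j=0}^{m-1}\big(A^2-(\pt_t-2j)(\pt_t-2j+n-2)\big).
\]
So, up to terms of order at most $2m-2$,
\begin{equation}\label{eq:top}
P=(A^2-\pt_t^2)^m-md\,\pt_t(A^2-\pt_t^2)^{m-1}+\cdots .
\end{equation}
Define the following functions of $t$:
\begin{align*}
\mathsf e&=\sum_{i=0}^m\binom mi\|\pt_t^iA^{m-i}u\|^2,&
\mathsf m&=\sum_{i=1}^m\binom{m-1}{i-1}\|\pt_t^iA^{m-i}u\|^2,\\
\mathsf l&=\sum_{i+q\le m-1}\|\pt_t^iA^qu\|^2,&
\mathsf D&=-\sum_{i,q}(-1)^ia_{2i+1,q}\|\pt_t^{i+1}A^qu\|^2 .
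\end{align*}
By \eqref{eq:top}, $\mathsf D-md\,\mathsf m$ is a linear combination of the terms of $\mathsf l$. On an interval $J=[t,t+1]$, scaling and interpolation give
\begin{gather}
\int_J(\mathsf e+\mathsf l)\asymp e^{-dt}\int_{B_{e^{t+1}}\setminus B_{e^t}}|\nabla^mu|^2+\int_J\|u\|^2,\label{eq:equiv}\\
\int_J\mathsf l\le\eps\int_J\mathsf e+C_\eps\|u\|_{L^\infty}^2 .\label{eq:interp}
\end{gather}
In particular, $e^{dt}(\mathsf e+\mathsf l)$ is integrable on $(-\infty,0)$.

For $F\in C_c^\infty((-\infty,0))$, let $\mathcal R(F)$ denote any fixed linear combination of the integrals $\int F^{(k)}\|\pt_t^iA^qu\|^2$ with $k\ge1$ and $i+q\le m-1$. Take the vector field $Y=F(t)\,r^{1-d}\pt_r$. For a smooth map $u$ into $\R^K$, the first variation of $\mathcal E$ along $Y$ is
\[
I=\int F\,\langle Pu,\pt_tu\rangle_{L^2(S^{n-1})}\,dt .
\]
Integration by parts gives, with constants $c_{ik}$ and $c'_{ik}$,
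\begin{align*}
-\int F\,(-\pt_t^2)^iv\cdot\pt_tv&=\Big(\frac12-i\Big)\int F'|\pt_t^iv|^2+\sum_{k<i}c_{ik}\int F^{(2i-2k+1)}|\pt_t^kv|^2,\\
\int F\,(-\pt_t^2)^i\pt_tv\cdot\pt_tv&=\int F|\pt_t^{i+1}v|^2+\sum_{1\le k\le i}c'_{ik}\int F^{(2i-2k+2)}|\pt_t^kv|^2 .
\end{align*}
Apply these formulas to $v=A^qu$. Using \eqref{eq:top} and $i\binom mi=m\binom{m-1}{i-1}$, we obtain
\[
-I=\int F\,\mathsf D+\frac12\int F'(\mathsf e-2m\,\mathsf m)+\mathcal R(F).
\]
Both sides are continuous quadratic forms on $W^{m,2}$. Hence every stationary map satisfies
\begin{equation}\label{eq:poho}
\int\Big(F-\frac{F'}d\Big)\mathsf D+\frac12\int F'\,\mathsf e=\mathcal R(F).
\end{equation}
By a cutoff at $-\infty$, this remains true if $F$ vanishes near $0$ and $F^{(k)}=O(e^{dt})$ for all $k\ge0$.

\subsection{The growth estimate}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $t_0=\log r\le-2$. Put $E_0=\mathcal E(u)+\|u\|_{L^\infty}^2$ and
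\[
f(t)=\big(1+e^{d(t_0-t)}\big)^{-1}.
\]
Then $f-f'/d=f^2$, $\int_\R f'=1$, and $|f^{(k)}|\le C_kf'$ for $k\ge1$. Let $\chi$ be a cutoff function with $\chi=1$ for $t\le-2$ and $\chi=0$ for $t\ge-1$. Take $F=f\chi^2$ in \eqref{eq:poho}, and put $\sigma=f\chi$. By \eqref{eq:equiv}, all integrals over $[-2,-1]$ are bounded by $CE_0$. Therefore
\[
\int\sigma^2\mathsf D+\frac12\int_{-\infty}^{-2}f'\mathsf e\le C\int_{-\infty}^{-2}f'\mathsf l+CE_0 .
\]

Next, move $\sigma$ inside the derivatives in $\mathsf D$. That is, replace $\int\sigma^2\mathsf D$ by
\[
\mathcal Q=-\sum_{i,q}(-1)^ia_{2i+1,q}\int\|\pt_t^iA^q(\sigma\pt_tu)\|^2 .
\]
Each error term contains a derivative of $\sigma$, and one of its two factors has at most $m-1$ derivatives of $u$. So the error is at most $C\int_{-\infty}^{-2}f'\sqrt{\mathsf l(\mathsf e+\mathsf l)}+CE_0$. The weight $f'$ varies by a bounded factor on unit intervals. Thus Young's inequality and \eqref{eq:interp} absorb the lower order terms, and we get
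\begin{equation}\label{eq:last}
\int_{-\infty}^{-2}f'(\mathsf e+\mathsf l)\le C\big(E_0+\max\{-\mathcal Q,0\}\big).
\end{equation}
Since $f'\ge\frac d4e^{d(t-t_0)}$ for $t\le t_0$, \eqref{eq:equiv} shows that the left-hand side is at least $C^{-1}\Theta(u,r)$.

Let $v_\ell$ be the component of $\sigma\pt_tu$ in the spherical harmonics of degree $\ell$. By Plancherel's theorem in $t$,
\[
\mathcal Q=\sum_\ell\int_\R\frac{D_\ell(\xi)}{\xi^2}\,\|\hat v_\ell(\xi)\|^2\,d\xi .
\]
If $n\le n_m$, then $\mathcal Q\ge0$ by \eqref{eq:D}, and \eqref{eq:last} gives $\Theta(u,r)\le CE_0$.

In general, $D_\ell(\xi)/\xi^2$ is a polynomial in $\xi^2$ and $\ell(\ell+n-2)$. By \eqref{eq:top}, its leading part is $md\,(\xi^2+\ell(\ell+n-2))^{m-1}$. So it is positive outside a bounded set of $(\xi,\ell)$, and hence it is at least $-C/(1+\xi^2)$ everywhere. Since $\sigma\pt_tu=\pt_t(\sigma u)-\sigma'u$,
\[
-\mathcal Q\le C\int(\sigma^2+\sigma'^2)\,\|u\|^2\le C\|u\|_{L^\infty}^2(1+|t_0|).
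\]
Substituting this into \eqref{eq:last} completes the proof.
\end{proof}

\appendix
\section{The threshold dimension}\label{app}

We verify the assertions about $n_m$ made in the introduction. For fixed $\xi>0$, let $G(s)=\operatorname{arccot}(s/\xi)$. This function is positive and decreasing on $[0,\infty)$, with $G(0)=\pi/2$, and
\[
\Phi_{m,n}(\xi)=\sum_{j=0}^{m-1}\big(G(2j)-G(2j+d)\big).
\]

If $m\le2$, the sum is less than $\pi$, so $n_1=n_2=\infty$. If $d=4$, it telescopes to a number less than $G(0)+G(2)<\pi$. So $n_m\ge2m+4$. If $m\ge3$, choose $\xi$ with $G(0)+G(2)+G(4)>\pi$ and let $d\to\infty$. This shows that $n_m<\infty$.

Let $d=5$. The function $G(s)-G(s+5)$ is decreasing, so
\[
\sum_{j=0}^\infty\big(G(2j)-G(2j+5)\big)\ge\frac12\int_0^\infty\big(G(s)-G(s+5)\big)\,ds=\frac12\int_0^5G(s)\,ds .
\]
The right-hand side tends to $5\pi/4$ as $\xi\to\infty$. Hence $n_m=2m+4$ for all large $m$.

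Finally, for $m=3$, expanding \eqref{eq:P} gives
\[
D_0(\xi)=d\,\xi^2\Big(3\xi^4-(d^2-12d-40)\,\xi^2+8(d+2)(d+4)\Big).
\]
This is nonnegative for all $\xi$ exactly when $d^2-12d-40\le\sqrt{96(d+2)(d+4)}$. For $d=24$ the inequality holds, since $248^2=61504<69888$. For $d=25$ it fails, since $285^2=81225>75168$. Therefore $n_3=30$.

\end{document}
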